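\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\renewcommand{\S}{\mathbb S}
\renewcommand{\H}{\mathrm H}
\renewcommand{\L}{\mathrm L}
\newcommand{\eps}{\varepsilon}
\newcommand{\iS}[1]{\int_{\S^d}#1\,d\sigma}

\begin{document}
\title{Spectral estimates on the sphere by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the optimal estimate of Dolbeault, Esteban and Laptev for the first eigenvalue of a Schr\"odinger operator on the sphere in terms of an $\L^p$ norm of the potential. The underlying sharp interpolation inequality is proved along the way. At the threshold, three integrations by parts show that a monotone function of an optimizer has zero barycenter, and a reflection then forces the optimizer to be constant. The semi-classical regime is obtained from a partition of unity.
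\end{abstract}

\maketitle

\section{Introduction}

Consider a nonnegative function $V$ on the unit sphere $\S^d\subset\R^{d+1}$, and denote by $\lambda_1(-\Delta-V)$ the bottom of the spectrum of the corresponding Schr\"odinger operator. J.~Dolbeault, M.J.~Esteban and A.~Laptev determined in \cite{DEL} how low it can be when the $\L^p$ norm of $V$ is prescribed. Constant potentials are optimal up to an explicit value of the norm, while for large norms the answer is asymptotically the Euclidean one. The purpose of this note is to give an elementary proof of their theorem.

The proof in \cite{DEL} has two substantial ingredients. Large norms are treated by concentration-compactness and blow-up, as they are on general manifolds in \cite{DELL}. Small norms are treated by quoting a rigidity theorem of M.-F.~Bidaut-V\'eron and L.~V\'eron \cite{BVV}, which yields the inequality
\begin{equation}\label{Interp}
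\|\nabla u\|_2^2\ge\frac d{q-2}\,\big(\|u\|_q^2-\|u\|_2^2\big)\quad\forall\,u\in\H^1(\S^d)\,.
\end{equation}
This inequality is equivalent to the spectral estimate for small norms, so we shall prove it rather than quote it. The argument of \cite{BVV} applies the Bochner formula to a well chosen power of a solution. W.~Beckner \cite{Beckner} derived \eqref{Interp} from the sharp Hardy-Littlewood-Sobolev inequality, and proofs by diffusion flows can be found in \cite{Flows}. The shortest proof that we know of is the one in \cite[Section~3]{DEKL}. There one symmetrizes, writes the optimizer as $v^\beta$, derives an integral identity which is quadratic in $v''$ and $|v'|^2/v$, and selects $\beta$ so that a discriminant is negative.

Let us fix some notation. We write $d\omega$ for the surface measure on $\S^d$, $d\sigma=d\omega/|\S^d|$, and $\|u\|_r=(\iS{|u|^r})^{1/r}$. We set $2^*=2d/(d-2)$ if $d\ge3$ and $2^*=\infty$ otherwise. For $p>\max\{1,d/2\}$, let
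\[
q=\frac{2p}{p-1}\in(2,2^*)\,,\quad\gamma=p-\frac d2\,,\quad\mu_*=\frac d2\,(p-1)=\frac d{q-2}\,,\quad\kappa_{q,d}=|\S^d|^{1-\frac2q}\,.
\]
Finally, $\L^1_{\gamma,d}$ is the best constant in the Keller-Lieb-Thirring inequality \cite{LT}
\begin{equation}\label{KLT}
|\lambda_1(-\Delta-\phi)|^\gamma\le\L^1_{\gamma,d}\int_{\R^d}\phi^p\,dx\,,\quad0\le\phi\in\L^p(\R^d)\,.
\end{equation}

\begin{thm}[{\cite[Theorem~1]{DEL}}]\label{Thm1}
{\rm(i)} Let $d\ge1$ and $\max\{1,d/2\}<p<\infty$. There is a convex increasing function $\alpha:\R^+\to\R^+$ such that
\begin{equation}\label{Main}
|\lambda_1(-\Delta-V)|\le\alpha\big(\|V\|_p\big)\quad\mbox{whenever}\quad0\le V\in\L^p(\S^d)\,.
\end{equation}
It satisfies $\alpha(\mu)=\mu$ for $\mu\le\mu_*$, $\alpha(\mu)>\mu$ for $\mu>\mu_*$, and
\begin{equation}\label{Asympt}
\alpha(\mu)^\gamma=\L^1_{\gamma,d}\,(\kappa_{q,d}\,\mu)^p\,(1+o(1))\quad\mbox{as}\quad\mu\to+\infty\,.
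\end{equation}
For each $\mu$, equality holds in \eqref{Main} for some $V\ge0$ with $\|V\|_p=\mu$. If $\mu\le\mu_*$, one can take $V\equiv\mu$.

{\rm(ii)} Let $d\ge3$, $p=d/2$ and $\alpha_*=\frac14\,d\,(d-2)$. Then \eqref{Main} holds with $\alpha(\mu)=\mu$ for $\mu\le\alpha_*$. For each $\mu>\alpha_*$, $\lambda_1(-\Delta-V)$ is unbounded from below among potentials $V\ge0$ with $\|V\|_p=\mu$.

{\rm(iii)} Let $d=p=1$. The best function in \eqref{Main} is $\alpha(\mu)=k^2$, where $k\ge0$ solves $k\tanh(\pi k)=\pi\mu$. It is convex, satisfies $\mu\le\alpha(\mu)\le\mu+\pi^2\mu^2$, and $\alpha(\mu)=\pi^2\mu^2\,(1+o(1))$ as $\mu\to+\infty$. Equality is achieved when $V\,d\sigma$ is a point mass.
\end{thm}

In case (iii), the statement of \cite{DEL} that equality is achieved has to be understood in the sense of measures: we shall see that no nonzero $V\in\L^1(\S^1)$ gives equality.

The key step is the following. At the threshold, an optimal function solves
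\begin{equation}\label{EL}
-\Delta u=\frac d{q-2}\,\big(u^{q-1}-u\big)\,.
\end{equation}
The Kazdan-Warner identity \cite{KW} says that the barycenter of $\frac1q\,u^q-\frac12\,u^2$ vanishes. Testing \eqref{EL} with the coordinates shows that the barycenter of $\frac1{q-1}\,u^{q-1}-u$ vanishes too. Neither expression is monotone in $u$, \emph{but their difference is}. Now, given a hyperplane through the origin, we can move the larger of each pair of reflected values of $u$ to one side without losing optimality. The barycenter of the difference can then vanish only if $u$ was symmetric. This argument has no parameter to adjust, uses neither the Bochner formula nor the P\'olya-Szeg\H o inequality, and is the same in all dimensions. Its scope is narrower than that of \cite{BVV}, since it applies to optimizers on the round sphere and not to all solutions, but this is all that Theorem~\ref{Thm1} requires.

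The tools are classical. The two-point rearrangement, or polarization, was used on the sphere by A.~Baernstein and B.A.~Taylor \cite{BT}; see \cite{BWW} for its application to the symmetry of minimizers. H.~Brezis and Y.Y.~Li \cite{BL} obtained rigidity on the sphere by moving planes, in a smaller range of parameters. Barycenters are central in the proof of the critical inequality by R.L.~Frank and E.H.~Lieb \cite{FL}, and F.~Hang and P.C.~Yang \cite{HY} combined symmetrization with a Kazdan-Warner condition for the Paneitz operator. First moment identities like ours appear, for a constrained critical problem, in the recent work of J.~Wei and Z.~Yan \cite[Lemmas~2.4 and~3.1]{WY}. What is new here, as far as we know, is the monotone combination of Lemma~\ref{Lem:Barycenter} and its use to reach the sharp threshold. For large norms we rely on the standard IMS localization formula \cite[Theorem~3.2]{CFKS}.

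Section~\ref{Sec:Interp} is devoted to interpolation inequalities, and Theorem~\ref{Thm1} is deduced from them in Section~\ref{Sec:Spectral}. Apart from the finiteness of $\L^1_{\gamma,d}$, we take for granted only the Rellich-Kondrachov theorem and elliptic regularity. Section~\ref{Sec:Positive}, which is not needed for Theorem~\ref{Thm1}, shows that the method also gives the companion result of \cite{DEL} on positive potentials.

\section{Interpolation inequalities on the sphere}\label{Sec:Interp}

For $\mu\ge0$ we define
\begin{equation}\label{Def}
\alpha(\mu):=\sup_{u\in\H^1(\S^d)\setminus\{0\}}\frac{\mu\,\|u\|_q^2-\|\nabla u\|_2^2}{\|u\|_2^2}\,.
\end{equation}

\begin{lem}\label{Lem:Alpha}
Let $2<q<2^*$. The supremum in \eqref{Def} is achieved by a nonnegative function. The function $\alpha$ is convex and increasing, $\alpha(\mu)=\mu$ for $\mu\le\mu_*$, $\alpha(\mu)>\mu$ for $\mu>\mu_*$, and \eqref{Asympt} holds.
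\end{lem}

The identity $\alpha(\mu_*)=\mu_*$ is precisely \eqref{Interp}. The three subsections below contain the proof of the lemma. Given a unit vector $e\in\R^{d+1}$, we write $z=x\cdot e$. On $\S^d$, the Hessian of $z$ is $-z$ times the metric, and $-\Delta z=d\,z$.

\subsection{Barycenters and reflections}

In this subsection we allow $q\in(1,2)\cup(2,2^*)$. By a \emph{solution} of \eqref{EL} we mean a nonnegative weak solution in $\H^1(\S^d)$. Since $q$ is subcritical, solutions are of class $C^2$ by the usual bootstrap. The function
\[
g(t):=\Big(\frac{t^q}q-\frac{t^2}2\Big)-\Big(\frac{t^{q-1}}{q-1}-t\Big)
\]
is strictly monotone on $[0,\infty)$, because
\[
g'(t)=(t-1)\,(t^{q-2}-1)\,.
\]

\begin{lem}\label{Lem:Barycenter}
Every solution of \eqref{EL} satisfies $\iS{z\,g(u)}=0$.
\end{lem}

\begin{proof}
Let $F(t)=t^q/q-t^2/2$. We multiply \eqref{EL} by $z$, by $z\,u$ and by $\nabla z\cdot\nabla u$, and integrate by parts. This gives, respectively,
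\begin{align}
\iS{z\,u^{q-1}}&=(q-1)\iS{z\,u}\,,\label{I1}\\
\iS{z\,|\nabla u|^2}&=\frac{d\,q}{q-2}\iS{z\,F(u)}\,,\label{I2}\\
\frac{d-2}2\iS{z\,|\nabla u|^2}&=\frac{d^2}{q-2}\iS{z\,F(u)}\,.\label{I3}
\end{align}
For \eqref{I2} we used $\iS{u\,\nabla z\cdot\nabla u}=\frac d2\iS{z\,u^2}$. For \eqref{I3} we used $(u^{q-1}-u)\,\nabla u=\nabla F(u)$ and
\[
\operatorname{div}\Big((\nabla z\cdot\nabla u)\,\nabla u-\tfrac12\,|\nabla u|^2\,\nabla z\Big)=(\nabla z\cdot\nabla u)\,\Delta u+\tfrac{d-2}2\,z\,|\nabla u|^2\,.
\]
Since $(d-2)\,q\ne2d$, \eqref{I2} and \eqref{I3} imply $\iS{z\,F(u)}=0$. Together with \eqref{I1}, this is the claim.
\end{proof}

Let $Rx=x-2\,z\,e$ be the reflection across the equator $\{z=0\}$. The \emph{polarization} of a Lipschitz function $u$ is
\[
u^e:=\max\{u,u\circ R\}\quad\mbox{on }\{z\ge0\}\,,\qquad u^e:=\min\{u,u\circ R\}\quad\mbox{on }\{z\le0\}\,.
\]
It is again Lipschitz, because $u=u\circ R$ on the equator. Its values at $x$ and $Rx$ are those of $u$, possibly exchanged, and the same is true almost everywhere for the length of the gradient. Hence
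\begin{equation}\label{Norms}
\|u^e\|_2=\|u\|_2\,,\quad\|u^e\|_q=\|u\|_q\,,\quad\|\nabla u^e\|_2=\|\nabla u\|_2\,.
\end{equation}

\begin{prop}\label{Prop:Rigidity}
If $u$ and all its polarizations are solutions of \eqref{EL}, then $u$ is constant.
\end{prop}

\begin{proof}
Lemma~\ref{Lem:Barycenter} applied to $u^e$ and the monotonicity of $g$ give
\[
0=\Big|\iS{z\,g(u^e)}\Big|=\int_{\{z>0\}}z\,\big|g(u)-g(u\circ R)\big|\,d\sigma\,.
\]
As $g$ is injective, $u=u\circ R$. This holds for every $e$, and any two points of $\S^d$ are exchanged by a reflection.
\end{proof}

\subsection{The threshold}\label{Sec:Threshold}

We return to $2<q<2^*$. The embedding $\H^1(\S^d)\subset\L^q(\S^d)$ is compact, so that $\|u\|_q^2\le\eps\,\|\nabla u\|_2^2+C_\eps\,\|u\|_2^2$ for every $\eps>0$. Thus $\alpha(\mu)$ is finite, and a maximizing sequence normalized in $\L^2$ is bounded in $\H^1$. A weak limit of this sequence is a maximizer, and so is its modulus.

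As a supremum of affine functions with slopes at least $1$, $\alpha$ is convex and increasing. We have $\alpha(0)=0$, and the test function $u=1$ gives $\alpha(\mu)\ge\mu$. In particular $\alpha$ is continuous, and there is a $\mu_0>0$ with $\alpha(\mu_0)=\mu_*$.

Let $u\ge0$ be a maximizer for $\mu=\mu_0$. Its Euler-Lagrange equation is
\[
-\Delta u+\mu_*\,u=\mu_0\,\|u\|_q^{2-q}\,u^{q-1}\,,
\]
which is \eqref{EL} if we normalize $u$ by $\mu_0\,\|u\|_q^{2-q}=\mu_*$. By \eqref{Norms}, each $u^e$ is a maximizer with the same normalization, and so it also solves \eqref{EL}. Proposition~\ref{Prop:Rigidity} shows that $u$ is constant. Therefore $\alpha(\mu_0)=\mu_0$, that is, $\alpha(\mu_*)=\mu_*$. By convexity, $\alpha(\mu)=\mu$ on $[0,\mu_*]$.

On the other hand, as in \cite{DEL}, the function $u=1+\eps\,z$ satisfies
\begin{equation}\label{Taylor}
\|u\|_q^2-\|u\|_2^2=(q-2)\,\eps^2\,\|z\|_2^2+O(\eps^3)\,,\quad\|\nabla u\|_2^2=d\,\eps^2\,\|z\|_2^2\,.
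\end{equation}
Taking $\eps$ small, we find that $\alpha(\mu)>\mu$ if $\mu>d/(q-2)$.

\subsection{The semi-classical regime}\label{Sec:Semiclassical}

In this subsection, norms are computed with $d\omega$ on $\S^d$ and with $dx$ on $\R^d$. On either space, let $\mathcal J_m[u]=m\,\|u\|_q^2-\|\nabla u\|_2^2$. Then $\alpha(\mu)$ is the supremum of $\mathcal J_m[u]/\|u\|_2^2$ on the sphere, with $m=\kappa_{q,d}\,\mu$.

Set $s=p/\gamma$ and $\Lambda=(\L^1_{\gamma,d})^{1/\gamma}$. We have to show that $m^{-s}\alpha(\mu)\to\Lambda$. By H\"older's inequality, the maximum of $\int\phi\,v^2\,dx$ under the constraint $\|\phi\|_p=m$ is $m\,\|v\|_q^2$. The definition \eqref{KLT} of $\L^1_{\gamma,d}$ therefore reads
\begin{equation}\label{Lambda}
\Lambda=\sup\Big\{\frac{\mathcal J_m[v]}{m^s\,\|v\|_2^2}\;:\;m>0\,,\ v\in\H^1(\R^d)\setminus\{0\}\Big\}\,,
\end{equation}
and by density it is enough to consider $v\in C_c^\infty(\R^d)$.

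Fix $t>1$. Suppose that $u$ is supported in a geodesic ball, and let $v$ be its expression in normal coordinates. If the radius is small enough, depending only on $t$, then each of $\|u\|_2^2$, $\|u\|_q^2$ and $\|\nabla u\|_2^2$ is within a factor $t$ of the same quantity for $v$. In that case
\[
\mathcal J_m[u]\le t^{-1}\mathcal J_{t^2m}[v]\le\Lambda\,(t^2m)^s\,\|u\|_2^2\,.
\]
Choose finitely many smooth functions $\chi_j$, each supported in such a ball, with $\sum_j\chi_j^2=1$. Let $C_t=\max\sum_j|\nabla\chi_j|^2$. Since $\sum_j\chi_j\nabla\chi_j=0$, every $u\in\H^1(\S^d)$ satisfies
\begin{equation}\label{IMS}
\sum_j\|\nabla(\chi_ju)\|_2^2\le\|\nabla u\|_2^2+C_t\,\|u\|_2^2\,.
\end{equation}
Moreover $\|u\|_q^2\le\sum_j\|\chi_ju\|_q^2$, by the triangle inequality in $\L^{q/2}$. Summing over $j$, we obtain
\[
\alpha(\mu)\le\Lambda\,(t^2m)^s+C_t\,.
\]
As $t>1$ is arbitrary, $\limsup_{\mu\to\infty}m^{-s}\alpha(\mu)\le\Lambda$.

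Conversely, fix $m_0>0$ and $v\in C_c^\infty(\R^d)\setminus\{0\}$. Define $h$ by $m^s=m_0^s\,h^{-2}$, and let $u_h$ be given by $v(\cdot/h)$ in normal coordinates around some point. Since $2d/q-2/s=d-2$, we have, as $h\to0$,
\[
\mathcal J_m[u_h]=h^{d-2}\,\big(\mathcal J_{m_0}[v]+o(1)\big)\,,\quad\|u_h\|_2^2=h^d\,\big(\|v\|_2^2+o(1)\big)\,.
\]
Hence $\liminf_{\mu\to\infty}m^{-s}\alpha(\mu)\ge\mathcal J_{m_0}[v]/(m_0^s\,\|v\|_2^2)$. By \eqref{Lambda}, this proves \eqref{Asympt} and completes the proof of Lemma~\ref{Lem:Alpha}.\qed

\section{Spectral estimates for negative potentials}\label{Sec:Spectral}

We now prove Theorem~\ref{Thm1}. The link with \eqref{Def} is the duality argument of \cite{DEL}. For $V\ge0$,
\[
|\lambda_1(-\Delta-V)|=\sup_{u\in\H^1(\S^d)\setminus\{0\}}\frac{\iS{V\,u^2}-\|\nabla u\|_2^2}{\|u\|_2^2}\,,
\]
and $\iS{V\,u^2}\le\|V\|_p\,\|u\|_q^2$. So \eqref{Main} holds with $\alpha$ defined by \eqref{Def}. This includes the limit cases, in which $q=2^*$ and $q=\infty$ respectively.

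\subsection{The subcritical case}

If $u\ge0$ is a maximizer in \eqref{Def}, then $V=\mu\,(u/\|u\|_q)^{q-2}$ satisfies $\|V\|_p=\mu$ and $\iS{V\,u^2}=\mu\,\|u\|_q^2$. It therefore gives equality in \eqref{Main}. For $\mu\le\mu_*$ we can take $u=1$, that is, $V\equiv\mu$. The other assertions of (i) are contained in Lemma~\ref{Lem:Alpha}.

\subsection{The critical case}

Let $d\ge3$ and $p=d/2$. Letting $q\uparrow2^*$ in \eqref{Interp}, we get $\alpha_*\,(\|u\|_{2^*}^2-\|u\|_2^2)\le\|\nabla u\|_2^2$. Hence $\alpha(\mu)=\mu$ for $\mu\le\alpha_*$.

For $\mu>\alpha_*$ we use the standard conformal factors $P=\sqrt{1-t^2}/(1-t\,z)$, with $0<t<1$. The substitution $\zeta=(z-t)/(1-t\,z)$ satisfies $d\zeta=P^2\,dz$ and $1-\zeta^2=P^2\,(1-z^2)$. Since $z$ has a density proportional to $(1-z^2)^{d/2-1}$, this gives $\iS{P^d}=1$. Using $-\Delta z=d\,z$ and $|\nabla z|^2=1-z^2$, one checks that $u=P^{(d-2)/2}$ solves $-\Delta u+\alpha_*u=\alpha_*P^2u$. The potential $V=\mu\,P^2$ has norm $\|V\|_{d/2}=\mu$, and testing with $u$ yields
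\[
|\lambda_1(-\Delta-V)|\ge\alpha_*+\frac{\mu-\alpha_*}{\iS{P^{d-2}}}\,.
\]
As $t\to1$, $P$ tends to $0$ almost everywhere and stays bounded in $\L^d$, so the denominator tends to $0$. This proves~(ii).

\subsection{The case $d=p=1$}

Identify $\S^1$ with $[-\pi,\pi]$. Let $\mu>0$, $k\tanh(\pi k)=\pi\mu$ and $w(\theta)=\cosh(k\,\theta)$. An integration by parts gives
\[
\langle u,w\rangle:=\int_{\S^1}\big(u'\,w'+k^2\,u\,w\big)\,d\sigma=\mu\,u(\pi)\,w(\pi)\quad\forall\,u\in\H^1(\S^1)\,.
\]
In particular $\langle w,w\rangle=\mu\,w(\pi)^2$. By the Cauchy-Schwarz inequality and rotation invariance,
\[
\mu\,\|u\|_\infty^2\le\|u'\|_2^2+k^2\,\|u\|_2^2\,,
\]
with equality exactly for the multiples of rotations of $w$. Thus \eqref{Def}, which is convex in $\mu$, equals $k^2$. The inequalities $\tanh y\le y\le\sinh y\,\cosh y$ at $y=\pi k$ give
\[
\mu\le k^2\quad\mbox{and}\quad0\le k^2-\pi^2\mu^2=\frac{k^2}{\cosh^2(\pi k)}\le\mu\,,
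\]
from which the bounds and the asymptotics in (iii) follow.

Testing with $w$ shows that equality holds in \eqref{Main} for $V\,d\sigma=\mu\,\delta_\pi$, and that it is approached by integrable potentials which concentrate at $\pi$. Conversely, if $V$ gives equality, then its ground state is a multiple of a rotation of $w$, and $V\,d\sigma$ is carried by the single point at which this rotation is maximal. So $V$ cannot be an integrable function. The proof of Theorem~\ref{Thm1} is complete.\qed

\section{Spectral estimates for positive potentials}\label{Sec:Positive}

In this section $p>0$ is arbitrary, and we set
\[
q=\frac{2p}{p+1}\in(0,2)\,,\quad\gamma=p+\frac d2\,,\quad\beta_*=\frac d2\,(p+1)=\frac d{2-q}\,.
\]
Potentials take their values in $(0,+\infty]$, because optimal functions may vanish. We denote by $\L^1_{-\gamma,d}$ the best constant in the inequality $\lambda_1(-\Delta+\phi)^{-\gamma}\le\L^1_{-\gamma,d}\int_{\R^d}\phi^{-p}\,dx$ of \cite[Theorem~12]{DFLP}. Allowing infinite values does not change this constant, as is seen by replacing $\phi^{-1}$ with $\phi^{-1}+\eps\,e^{-|x|^2}$.

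\begin{thm}[{\cite[Theorem~3]{DEL}}]\label{Thm2}
There is a concave increasing function $\nu:\R^+\to\R^+$ such that $\lambda_1(-\Delta+W)\ge\nu(\beta)$ whenever $\|W^{-1}\|_p^{-1}=\beta\in(0,\infty)$. For each $\beta$, equality holds for some $W$. One has $\nu(\beta)\le\beta$, with strict inequality if $\beta>\beta_*$, and
\[
\nu(\beta)^{-\gamma}\le\L^1_{-\gamma,d}\,(\kappa_{q,d}\,\beta)^{-p}\,(1+o(1))\quad\mbox{as}\quad\beta\to+\infty\,.
\]
If $p>1$ and $\beta\le\beta_*$, then $\nu(\beta)=\beta$ and $W\equiv\beta$ gives equality.
\end{thm}

\begin{proof}
Let $\nu(\beta)$ be the infimum of $\|\nabla u\|_2^2+\beta\,\|u\|_q^2$ under the constraint $\|u\|_2=1$. By the Rellich-Kondrachov theorem it is achieved by some $u\ge0$. So $\nu$ is a minimum of increasing affine functions, hence concave and increasing. We have $0\le\nu(\beta)\le\beta$, so that $\nu$ is continuous, and \eqref{Taylor} gives $\nu(\beta)<\beta$ for $\beta>\beta_*$. The spectral estimate and its optimality follow from H\"older's inequality $\|u\|_q^2\le\|W^{-1}\|_p\iS{W\,u^2}$, in which equality holds for $W=\beta\,(|u|/\|u\|_q)^{q-2}$.

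For the asymptotics we use the norms and the functions $\chi_j$ of Section~\ref{Sec:Semiclassical}, with $m=\kappa_{q,d}\,\beta$ and $\Lambda=(\L^1_{-\gamma,d})^{-1/\gamma}$. If $v\in\H^1(\R^d)$ has compact support, the choice $\phi=m\,(|v|/\|v\|_q)^{q-2}$ gives $\|\nabla v\|_2^2+m\,\|v\|_q^2\ge\Lambda\,m^{p/\gamma}\,\|v\|_2^2$. The same inequality therefore holds for each $\chi_ju$, with $\Lambda$ replaced by $t^{-2}\Lambda$. Since $q/2<1$, we now have $\|u\|_q^2\ge\sum_j\|\chi_ju\|_q^2$. With \eqref{IMS}, we obtain $\nu(\beta)\ge t^{-2}\Lambda\,m^{p/\gamma}-C_t$ for every $t>1$, which is the claimed bound.

In particular $\nu(\beta_0)=\beta_*$ for some $\beta_0>0$. Assume that $p>1$, that is, $q>1$, and return to the measure $d\sigma$. A nonnegative minimizer for $\beta_0$, rescaled so that $\beta_0\,\|u\|_q^{2-q}=\beta_*$, solves \eqref{EL}. By \eqref{Norms}, so do its polarizations. It is constant by Proposition~\ref{Prop:Rigidity}, so $\beta_0=\beta_*$. By concavity, $\nu(\beta)=\beta$ on $[0,\beta_*]$.
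\end{proof}

\end{document}
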